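\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\begin{center}
{\bf LAX REPRESENTATION OF CHIRAL-TYPE SYSTEMS\\
WITH ONE NONLOCAL CONSERVATION LAW}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{3mm}

An explicit flow which inserts a parameter into the zero-curvature
representations of any nonlinear sigma-model is constructed. It is used
to prove that the Noether current of a simple algebra of symmetries
extends to a flat connection with a non-removable spectral parameter if
and only if the L\"uscher--Pohlmeyer nonlocal conservation law exists.
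For WZNW-like systems with an arbitrary left-invariant Lagrangian this is
a system of linear algebraic equations. The couplings of $N$ WZNW-like
systems which admit a Lax representation of the standard form are
determined for every $N$.

\vspace*{3mm}

\section{Introduction}

The chiral-type systems studied below, also known as nonlinear
sigma-models, have the Lagrangian
\begin{equation}\label{L}
L=(g_{\alpha\beta}+a_{\alpha\beta})U^\alpha_xU^\beta_y ,
\end{equation}
where $g_{\alpha\beta}(U)$ is a metric of any signature and
$a_{\alpha\beta}(U)$ is a 2-form. Their equations are
\begin{equation}\label{S}
\E_\gamma\equiv 2g_{\gamma\delta}U^\delta_{xy}
+(g_{\gamma\beta,\alpha}+g_{\gamma\alpha,\beta}-g_{\alpha\beta,\gamma}
-\Psi_{\gamma\alpha\beta})U^\alpha_xU^\beta_y=0 .
\end{equation}
Here
$\Psi_{\gamma\alpha\beta}=a_{\alpha\beta,\gamma}+a_{\beta\gamma,\alpha}+a_{\gamma\alpha,\beta}$
is a closed 3-form, Greek indices run over $1,\dots,n$, repeated indices
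are summed, and a comma stands for differentiation in $U$. We work in a
small connected domain of the variables $U$. All functions are analytic
and may take complex values.

For a form $\Theta=\Theta_1dx+\Theta_2dy$ with values in a Lie algebra put
$\Theta\wedge\Theta=[\Theta_1,\Theta_2]\,dx\wedge dy$. We call $\Theta$ a
zero-curvature representation if $d\Theta+\Theta\wedge\Theta=0$ on the
solutions of (\ref{S}). A family $\Theta(\lambda)$ is a Lax representation
if these equations, taken for all $\lambda$, are equivalent to (\ref{S}).

Balandin and Pakhareva \cite{BP} obtained a Lax representation for the
WZNW-like systems. In these systems $g$ is the Killing metric of a
semi-simple group and $\Psi$ is a multiple of its Cartan 3-form. Much
wider classes are now known: Yang--Baxter deformations with the
Wess--Zumino term \cite{HL}, elliptic deformations \cite{Cher,LW}, coupled
systems \cite{DLMV}, and the systems produced by four-dimensional
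Chern--Simons theory \cite{CY}. These are built together with their Lax
representations.

For a system given in advance the question is harder. A zero-curvature
representation has to satisfy nonlinear overdetermined equations
\cite{Soch,Moh}, and the insertion of a parameter meets cohomological
obstructions \cite{Mar}. The classical sufficient condition is the
existence of a conserved current which is also flat \cite{BIZZ}. It was
extended to improved currents in \cite{KOY} and to pairs of currents in
\cite{BFGT}. In these results the dependence on the spectral parameter is
prescribed and rational.

Let $J$ be the Noether current of a simple Lie algebra of symmetries and
$W$ its potential, $dW=J$. The nonlocal conservation law of L\"uscher and
Pohlmeyer \cite{LP} is a closed form $X+\frac12[W,J]$ with a local $X$. It
exists precisely when the linear equation
\begin{equation}\label{LP}
dX+J\wedge J=0
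\end{equation}
can be solved on the solutions of (\ref{S}). For a flat connection
$\lambda J+\lambda^2X+\dots$, equation (\ref{LP}) is the first of an
infinite sequence of conditions. Our main result is that all the others
follow from it, and that the series can be chosen convergent. Neither the
dependence on $\lambda$ nor the spectral curve is prescribed.

In Section 2 we construct a flow which preserves the zero-curvature
representations of any system (\ref{S}), with values in any Lie algebra.
The flow was suggested by two known facts. The Poisson brackets of the
first nonlocal charges generate the higher ones \cite{MacKay}, and the
brackets of currents are expressed by the Courant bracket \cite{AS}. The
proofs use neither fact.

In Section 3 the main result (Theorem 3) is proved.

In Section 4 it is applied to all left-invariant Lagrangians on a simple
group. The WZNW-like systems of \cite{BP} are the simplest case, and the
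group $SU(2)$ is treated completely.

In Section 5 we consider $N$ coupled WZNW-like systems. Levine and
Tseytlin \cite{LT} raised the question whether the couplings of
\cite{DLMV} are necessary for integrability, and checked this for $N=2$
and Lax representations of the standard form. We settle the question for
this form and every $N$. For generic couplings we also obtain necessity
from (\ref{LP}) alone, with no ansatz.

Systems with a potential and the involutivity of the conserved quantities
are not considered.

\section{Insertion of a parameter}

Let $\g$ be a finite-dimensional Lie algebra. Any $\g$-valued form
$A_\alpha(U)U^\alpha_xdx+B_\alpha(U)U^\alpha_ydy$ can be written as
\begin{equation}\label{Th}
\Theta=(\omega_\alpha+\xi_\alpha)U^\alpha_x\,dx
+(\omega_\alpha-\xi_\alpha)U^\alpha_y\,dy,\qquad
\xi_\alpha=g_{\alpha\beta}\xi^\beta ,
\end{equation}
where $\xi$ is a $\g$-valued vector field and $\omega$ is a $\g$-valued
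1-form in the variables $U$. We write $\Theta=(\xi,\omega)$. These
variables and the resulting equations appear in \cite{Moh}. Substitution
gives
\begin{equation}\label{curv}
d\Theta+\Theta\wedge\Theta=
(F_{\alpha\beta}U^\alpha_xU^\beta_y-\xi^\gamma\E_\gamma)\,dx\wedge dy,
\end{equation}
\begin{equation}\label{F1}
F_{\alpha\beta}=\omega_{\beta,\alpha}-\omega_{\alpha,\beta}
-\xi^\gamma\Psi_{\gamma\alpha\beta}-(\Lie_\xi g)_{\alpha\beta}
+[\omega_\alpha+\xi_\alpha,\omega_\beta-\xi_\beta],
\end{equation}
where $\Lie$ is the Lie derivative. Thus $\Theta$ is a zero-curvature
representation if and only if $F=0$. The infinitesimal gauge
transformation by a function $\chi(U)$ changes $\Theta$ by
$d_\Theta\chi=d\chi+[\Theta,\chi]$ and changes $F$ by $[F,\chi]$.

Put $D_\alpha=\partial/\partial U^\alpha+\ad\omega_\alpha$ and
$R_{\alpha\beta}=\omega_{\beta,\alpha}-\omega_{\alpha,\beta}+[\omega_\alpha,\omega_\beta]$.
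Introduce the $\g$-valued matrices, with row $\alpha$ and column $\beta$,
$$
p_\alpha^\beta=D_\alpha\xi^\beta,\quad q^{\alpha\beta}=[\xi^\alpha,\xi^\beta],\quad
r_{\alpha\beta}=R_{\alpha\beta}-\xi^\gamma\Psi_{\gamma\alpha\beta},\quad
t_{\alpha\beta}=\xi^\gamma g_{\alpha\beta,\gamma}.
$$
Then (\ref{F1}) reads
\begin{equation}\label{F2}
F=r-t-pg-gp^T-gqg .
\end{equation}
For $\g$-valued matrices let $M*N$ be the matrix product in which the
entries are multiplied by the Lie bracket. Notice that
$(M*N)^T=-N^T*M^T$ and $(Mg)*N=M*(gN)$.

Define the flow $\dot\Theta=Z(\Theta)$ by
\begin{equation}\label{flow}
\dot\xi^\beta=[\xi^\gamma,D_\gamma\xi^\beta],\qquad
\dot\omega_\beta=[\xi^\gamma,R_{\gamma\beta}]
+\frac12\Psi_{\gamma\delta\beta}[\xi^\gamma,\xi^\delta].
\end{equation}
The right-hand sides are tensors. Indeed, for $\xi=\sum e_a\xi_a$ the only
doubtful term $[\xi^\gamma,\xi^\beta_{,\gamma}]$ equals
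$\frac12\sum[e_a,e_b][\xi_a,\xi_b]^\beta$.

\begin{theorem}
For every $\Theta$ of the form \eqref{Th}, the derivative of $F$ in the
direction $Z(\Theta)$ is
\begin{equation}\label{key}
\dot F=\K F\equiv[\xi^\gamma,D_\gamma F]+(p+gq)*F-F*(p^T+qg).
\end{equation}
\end{theorem}

{\bf Proof.} Apply the operator $\Delta T=\dot T-[\xi^\gamma,D_\gamma T]$
to the matrices entry by entry. We have $\Delta\xi^\alpha=0$, and
$\Delta(fT)=f\Delta T-f_{,\gamma}[\xi^\gamma,T]$ for a scalar function
$f(U)$. Hence
\begin{equation}\label{D0}
\Delta(Tg)=(\Delta T)g+T*t,\qquad \Delta(gT)=g\Delta T-t*T,
\end{equation}
and $\Delta t_{\alpha\beta}=-g_{\alpha\beta,\gamma\delta}q^{\delta\gamma}=0$.
We claim that
\begin{equation}\label{D1}
\Delta q=q*p-p^T*q,\qquad \Delta p=p*p+r*q,\qquad \Delta r=p*r-r*p^T .
\end{equation}

The first equality follows from the Jacobi identity:
\begin{align*}
[\xi^\gamma,D_\gamma q^{\alpha\beta}]
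&=[\xi^\gamma,[p^\alpha_\gamma,\xi^\beta]+[\xi^\alpha,p^\beta_\gamma]]\\
&=\dot q^{\alpha\beta}+[p^\alpha_\gamma,q^{\gamma\beta}]
-[q^{\alpha\gamma},p^\beta_\gamma].
\end{align*}

For the second one use
$\dot p^\beta_\alpha=D_\alpha\dot\xi^\beta+[\dot\omega_\alpha,\xi^\beta]$ and
$D_\alpha p^\beta_\gamma=D_\gamma p^\beta_\alpha+[R_{\alpha\gamma},\xi^\beta]$.
This gives
\begin{align*}
\Delta p^\beta_\alpha={}&[p^\gamma_\alpha,p^\beta_\gamma]
+[\xi^\gamma,[R_{\alpha\gamma},\xi^\beta]]
-[[\xi^\gamma,R_{\alpha\gamma}],\xi^\beta]
+\tfrac12\Psi_{\gamma\delta\alpha}[q^{\gamma\delta},\xi^\beta]\\
={}&[p^\gamma_\alpha,p^\beta_\gamma]+[R_{\alpha\gamma},q^{\gamma\beta}]
-\Psi_{\delta\alpha\gamma}[\xi^\delta,q^{\gamma\beta}].
\end{align*}

For the third one use
$\dot R_{\alpha\beta}=D_\alpha\dot\omega_\beta-D_\beta\dot\omega_\alpha$.
By the Bianchi identity, the term $[\xi^\gamma,R_{\gamma\beta}]$ of
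$\dot\omega_\beta$ contributes
$[\xi^\gamma,D_\gamma R]+p*R-R*p^T$ to $\dot R$. The term with $\Psi$
contributes $p*(r-R)-(r-R)*p^T$ and
$\frac12q^{\gamma\delta}(\Psi_{\gamma\delta\beta,\alpha}-\Psi_{\gamma\delta\alpha,\beta})$.
Finally,
$\Delta(r-R)_{\alpha\beta}=q^{\gamma\delta}\Psi_{\delta\alpha\beta,\gamma}$.
The terms with derivatives of $\Psi$ add up to
$$
\tfrac12q^{\gamma\delta}(\Psi_{\delta\alpha\beta,\gamma}
-\Psi_{\gamma\alpha\beta,\delta}+\Psi_{\gamma\delta\beta,\alpha}
-\Psi_{\gamma\delta\alpha,\beta}),
$$
which vanishes because $\Psi$ is closed. So (\ref{D1}) holds.

Transposition gives $\Delta p^T=-p^T*p^T-q*r$. From
(\ref{F2}), (\ref{D0}), (\ref{D1}) we obtain
\begin{align*}
\Delta F={}&p*r-r*p^T-(p*p+r*q)g-p*t+g(p^T*p^T+q*r)+t*p^T\\
&+g(p^T*q-q*p)g+t*(qg)-(gq)*t\\
={}&(p+gq)*(r-t-pg)-(r-t-gp^T)*(p^T+qg).
\end{align*}
Here $r-t-pg=F+g(p^T+qg)$ and $r-t-gp^T=F+(p+gq)g$. The two terms without
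$F$ cancel, and (\ref{key}) follows. $\square$

\vspace*{3mm}
The parameter of a family $\Theta(\lambda)$ is called removable if
$\partial_\lambda\Theta=d\chi+[\Theta,\chi]$ on solutions, for some $\chi$
depending on $\lambda,x,y,U$ and finitely many derivatives of $U$. This is
the infinitesimal form of gauge equivalence of the members of the family.

\begin{lemma}
If the parameter of a family \eqref{Th} is removable, then
$\chi=\chi(\lambda,U)$, and the Killing product of any two of the elements
$\xi^\alpha$, $p^\beta_\alpha$ is independent of $\lambda$.
\end{lemma}

{\bf Proof.} Mixed derivatives are eliminated by (\ref{S}). If $\chi$
depended on $\partial_x^iU$, with $i\geq1$ maximal, then the $dx$-component
of $d\chi$ would contain $\partial_x^{i+1}U$, and no other term does. The
same holds for $y$. Comparing the terms of degree zero and one in the
derivatives, we get $\chi_x=\chi_y=0$ and
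$\partial_\lambda\xi=[\xi,\chi]$, $\partial_\lambda\omega_\alpha=D_\alpha\chi$.
Hence $\partial_\lambda p=[p,\chi]$, and the invariance of the Killing form
completes the proof. $\square$

\begin{theorem}
Let $\Theta^0$ be a zero-curvature representation \eqref{Th} with values in
a finite-dimensional Lie algebra. Then \eqref{flow} has a unique local
analytic solution $\Theta(s)$ with $\Theta(0)=\Theta^0$, and every
$\Theta(s)$ is a zero-curvature representation. The parameter $s$ is
non-removable unless $Z(\Theta^0)=d_{\Theta^0}\chi$ for some $\chi(U)$.
\end{theorem}

{\bf Proof.} The Cauchy--Kovalevskaya theorem applies to (\ref{flow}). The
tensor $F$ satisfies the linear equation (\ref{key}) and vanishes at $s=0$,
so all its Taylor coefficients in $s$ vanish. The last statement follows
from Lemma 1. $\square$

\vspace*{3mm}
\noindent{\bf Example 1.} (The WZNW-like systems of \cite{BP}.)

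Let $H$ be a simple Lie group, $\theta=h^{-1}dh$, and let $(\cdot,\cdot)$
be minus the Killing form. Take $g=(\theta,\theta)$ and
$\Psi_{\alpha\beta\gamma}=k(\theta_\alpha,[\theta_\beta,\theta_\gamma])$,
$k\neq\pm1$. For $\xi_\alpha=w\theta_\alpha$ and $\omega_\alpha=m\theta_\alpha$
with constant $w,m$ we find
$$
F_{\alpha\beta}=(m^2-w^2-m-kw)[\theta_\alpha,\theta_\beta],
$$
$$
\dot w=w^2(\tfrac12-m),\qquad \dot m=w(m-m^2)+\tfrac12kw^2 .
$$
The conic $F=0$ is parametrized by $m+w=z(m-w)=\frac12((1+k)z+1-k)$, and on
it $\dot z=-zw^2$. So the flow recovers the usual Lax representation from
any one of its members with $w\neq0$. The form $ds=-dz/(zw^2)$ is, up to a
constant factor, the twist form which is an input in \cite{DLMV,CY}.

\section{Systems with a simple algebra of symmetries}

A symmetry is a vector field which preserves $g$ and $\Psi$. Let $\g$ be a
complex simple Lie algebra, for instance the complexification of a compact
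simple one. Choose a basis $e_a$ orthonormal for minus the Killing form.
Then the structure constants $C_{abc}$ are totally skew-symmetric and
$\sum(\ad e_a)^2=-1$. Suppose that $\g$ is realized by non-zero symmetries
$\zeta_a$ with $[\zeta_a,\zeta_b]=C_{abc}\zeta_c$, and put
$\zeta=\sum e_a\zeta_a$.

A $\g$-valued tensor $T$ is called covariant if
$\mathcal{D}_aT\equiv\Lie_{\zeta_a}T+[e_a,T]=0$ for all $a$. The field
$\zeta$ is covariant. So is every tensor obtained from covariant ones and
from $g,\Psi$ by Lie brackets, contractions and exterior derivatives. For
covariant $T$ we have
\begin{equation}\label{Lam}
\Lambda T\equiv\sum_a[e_a,\Lie_{\zeta_a}T]=T .
\end{equation}
For a differential form $\Omega$ put
$(I\Omega)_{\alpha\dots}=[\zeta^\gamma,\Omega_{\gamma\alpha\dots}]$. Cartan's
formula and (\ref{Lam}) give the usual Casimir homotopy
\begin{equation}\label{hom}
\Omega=I\,d\Omega+d\,I\Omega\qquad(\Omega\ \mbox{covariant}).
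\end{equation}
In particular, a closed covariant form has a covariant primitive.

The 2-form $\zeta^\gamma\Psi_{\gamma\alpha\beta}$ is closed and covariant.
Its primitive given by (\ref{hom}) is
\begin{equation}\label{mu}
\mu_\alpha=-\Psi_{\gamma\delta\alpha}[\zeta^\gamma,\zeta^\delta].
\end{equation}
By the linear part of (\ref{curv}), (\ref{F1}), the form $J=(\zeta,\mu)$
satisfies $dJ=-\zeta^\gamma\E_\gamma\,dx\wedge dy$. It is the Noether
current of $\g$. The current may be replaced by $J+d\varphi$ with any
$\varphi(U)$. This does not affect the solvability of (\ref{LP}), since $X$
is then replaced by $X+[J,\varphi]+\frac12[d\varphi,\varphi]$. Put
$$
S_{\alpha\beta}=[\mu_\alpha+\zeta_\alpha,\mu_\beta-\zeta_\beta],
\qquad \zeta_\alpha=g_{\alpha\beta}\zeta^\beta .
$$

\begin{theorem}
Let $\g$ be a simple Lie algebra of symmetries of the system \eqref{S} and
$J$ its Noether current. The following conditions are locally equivalent:

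\noindent 1) equation \eqref{LP} has a solution $X$ which is polynomial in
the derivatives of $U$, of any order, with coefficients depending on $U$;

\noindent 2) there is a $\g$-valued vector field $\eta$ such that the tensor
\begin{equation}\label{Om}
\Omega_{\alpha\beta}=\eta^\gamma\Psi_{\gamma\alpha\beta}
+(\Lie_\eta g)_{\alpha\beta}-S_{\alpha\beta}
\end{equation}
is a closed 2-form;

\noindent 3) there is a family $\Theta(\lambda)=\lambda J+O(\lambda^2)$ of
$\g$-valued zero-curvature representations \eqref{Th}, analytic near
$\lambda=0$.

The family can be chosen covariant, and its parameter is non-removable. If
the fields $\zeta_a$ span the tangent spaces, then it is a Lax
representation of the system \eqref{S}.
\end{theorem}

We first reduce $X$ to a normal form. In the next lemma $\mu$ may be any
covariant primitive of $\zeta^\gamma\Psi_{\gamma\alpha\beta}$.

\begin{lemma}
Conditions 1) and 2) are equivalent. If they hold, then \eqref{LP} has a
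covariant solution $X$ of the form \eqref{Th}. If, in addition, a
semi-simple algebra $\mathfrak{s}$ of symmetries preserves $\zeta$ and
$\mu$, then $X$ can be chosen $\mathfrak{s}$-invariant.
\end{lemma}

{\bf Proof.} Give $\partial_x^iU$ the bidegree $(i,0)$ and $\partial_y^jU$
the bidegree $(0,j)$. The system (\ref{S}) is homogeneous, so the total
derivatives in $x$ and $y$ have bidegrees $(1,0)$ and $(0,1)$. The part of
(\ref{LP}) of bidegree $(1,1)$ shows that $X$ may be taken in the form
(\ref{Th}), say $X=(\eta,\nu)$. By (\ref{F1}), equation (\ref{LP}) then
becomes $\nu_{\beta,\alpha}-\nu_{\alpha,\beta}=\Omega_{\alpha\beta}$. This
proves the equivalence.

Consider the space of pairs $(\eta,c)$, $c\in\mathbb{C}$, such that
(\ref{Om}) with $cS$ in place of $S$ is a closed 2-form. For $c=0$ the
components of $\eta$ are Killing fields, so this space is
finite-dimensional. Since $S$ is covariant and $\mathfrak{s}$-invariant, the
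maps $(\eta,c)\mapsto(\mathcal{D}_a\eta,0)$ and the Lie derivatives along
$\mathfrak{s}$ make it a $(\g\oplus\mathfrak{s})$-module. Under condition
2) the function $c$ maps this module onto the trivial one. By Weyl's
theorem of complete reducibility there is an invariant pair $(\eta,1)$.
The corresponding $\Omega$ is closed, covariant and
$\mathfrak{s}$-invariant, and by (\ref{hom}) we may take $\nu=I\Omega$.
$\square$

\vspace*{3mm}
{\bf Proof of Theorem 3.} Condition 3) implies 1), because (\ref{LP}) is
the coefficient of $\lambda^2$ in the zero-curvature equation. Assume 1),
and let $X$ be the covariant solution from Lemma 2. The flow (\ref{flow})
is stationary at $\Theta=0$. We construct a trajectory which leaves this
point in the direction $J$.

Write $Z=Z_2+Z_3$, where
$$
Z_2(\Theta)=\left([\xi^\gamma,\xi^\beta_{,\gamma}],\
[\xi^\gamma,\omega_{\beta,\gamma}-\omega_{\gamma,\beta}]
+\tfrac12\Psi_{\gamma\delta\beta}[\xi^\gamma,\xi^\delta]\right),
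$$
$$
Z_3(\Theta)=\ad\xi^\gamma\ad\omega_\gamma\,\Theta .
$$
Let $V=(\eta,\nu)$ be any covariant pair. The vector part of the derivative
of $Z_2$ at $J$ in the direction $V$ is
$[\zeta^\gamma,\eta^\beta_{,\gamma}]+[\eta^\gamma,\zeta^\beta_{,\gamma}]
=(\Lambda\eta)^\beta=\eta^\beta$. Its 1-form part is
$$
(I\,d\nu)_\beta+[\eta^\gamma,\mu_{\beta,\gamma}-\mu_{\gamma,\beta}]
+\Psi_{\gamma\delta\beta}[\zeta^\gamma,\eta^\delta].
$$
The last two terms cancel, because
$\mu_{\beta,\gamma}-\mu_{\gamma,\beta}=\zeta^\delta\Psi_{\delta\gamma\beta}$.
By (\ref{hom}) the derivative is therefore $V-d\psi$, where $\psi=I\nu$ and
$d\psi$ stands for the pair $(0,d\psi)$. By (\ref{mu}) and the Jacobi
identity $I\mu=0$, so the case $V=J$ gives $2Z_2(J)=J$. Thus
\begin{equation}\label{Z2}
Z_2(\lambda J+\lambda^2V)=\tfrac12\lambda^2J+\lambda^3(V-d\psi)
+\lambda^4Z_2(V).
\end{equation}

Next let $\mu=\sum e_a\mu_a$ and
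$\kappa_{ab}=\mu_a(\zeta_b)+\mu_b(\zeta_a)$. The form
$$
d(\mu_b(\zeta_a))=C_{abc}\mu_c-\Psi(\zeta_b,\zeta_a,\cdot)
$$
is skew-symmetric in $a,b$, so the $\kappa_{ab}$ are constant. By
covariance they define an invariant bilinear form on $\g$, that is,
$\kappa_{ab}=\kappa\delta_{ab}$. Since $[\zeta^\gamma,\mu_\gamma]=I\mu=0$,
we get $2\ad\zeta^\gamma\ad\mu_\gamma=\kappa\sum(\ad e_a)^2=-\kappa$. Hence
\begin{equation}\label{Z3}
2Z_3(J)=-\kappa J .
\end{equation}

Now define $V(\lambda,U)=(\eta,\nu)$ by the Cauchy problem $V(0,U)=X$,
\begin{equation}\label{CK}
\tfrac12(1-\kappa\lambda)\,\partial_\lambda V=\kappa V+Z_2(V)
+\frac{Z_3(J+\lambda V)-Z_3(J)}{\lambda}+[J+\lambda V,\psi],
\end{equation}
where $\psi=I\nu$. The right-hand side is polynomial in $\lambda$, in $V$
and in the first derivatives of $V$ with respect to $U$. By the
Cauchy--Kovalevskaya theorem there is an analytic solution near
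$\lambda=0$. Its Taylor coefficients in $\lambda$ are covariant by
induction, so $V$ is covariant. Put $\Theta=\lambda J+\lambda^2V$. By
(\ref{Z2}) and (\ref{Z3}), equation (\ref{CK}) multiplied by $2\lambda^4$ is
the same as
\begin{equation}\label{traj}
(\lambda^2-\kappa\lambda^3)\,\partial_\lambda\Theta
=2Z(\Theta)+d_\Theta(2\lambda^3\psi).
\end{equation}

It remains to show that $F=0$. Since $J$ is conserved,
$F=\lambda^2\Phi$ with an analytic covariant tensor $\Phi$. Equation
(\ref{LP}) says that $\Phi=0$ at $\lambda=0$. Theorem 1 and (\ref{traj})
give
$$
(\lambda^2-\kappa\lambda^3)\,\partial_\lambda F=2\K F+2\lambda^3[F,\psi].
$$
The part of $\K T$ linear in $\lambda$ has the coefficient
$$
[\zeta^\gamma,T_{\alpha\beta,\gamma}]+[\zeta^\gamma_{,\alpha},T_{\gamma\beta}]
+[\zeta^\gamma_{,\beta},T_{\alpha\gamma}]=(\Lambda T)_{\alpha\beta}.
$$
So $\K=\lambda\Lambda+\lambda^2\K'$, where $\K'$ is a linear differential
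operator with analytic coefficients. By (\ref{Lam}) we have
$\Lambda\Phi=\Phi$. The terms $2\lambda^3\Phi$ on the two sides cancel, and
division by $\lambda^4$ leaves
$$
(1-\kappa\lambda)\,\partial_\lambda\Phi
=2\kappa\Phi+2\K'\Phi+2\lambda[\Phi,\psi].
$$
This linear equation is regular at $\lambda=0$, and its initial value is
zero. Hence all Taylor coefficients of $\Phi$ vanish, and 3) is proved.

At a fixed point the elements $\zeta^\alpha$, $\zeta^\beta_{,\alpha}$ span
$\g$. Otherwise a non-trivial constant combination of the Killing fields
$\zeta_a$ would vanish there together with its first derivatives, and hence
identically. This is impossible, since $\g$ is simple and acts
non-trivially. The Killing form is non-degenerate, so the product of some
two of the elements $\xi^\alpha,p^\beta_\alpha$ equals
$c\lambda^2+O(\lambda^3)$ with $c\neq0$. By Lemma 1 the parameter is not
removable on any open set of its values.

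Finally, by (\ref{curv}) the zero-curvature equation is
$\xi^\gamma\E_\gamma=0$, where $\xi=\lambda\zeta+O(\lambda^2)$. If the
$\zeta_a$ span the tangent spaces, it is equivalent to (\ref{S}) for every
small $\lambda\neq0$. $\square$

\vspace*{3mm}
\noindent{\bf Remark 1.} Equation (\ref{CK}) is a recursion for all Taylor
coefficients of $\Theta$. For a semi-simple algebra of symmetries, apply
the theorem to each simple ideal and take the direct sum. If the whole
algebra is transitive and (\ref{LP}) is solvable for each ideal, this sum
is a Lax representation.

\vspace*{3mm}
\noindent{\bf Remark 2.} The hypothesis of \cite{BIZZ} is that the form
$K=J_1dx-J_2dy$ is flat, for a suitable normalization of
$J=J_1dx+J_2dy$. Then $X=-K$ solves (\ref{LP}). Theorem 3 puts no
restriction on $X$.

\vspace*{3mm}
{\bf Corollary 1.} {\it Let $\Psi=0$, so that \eqref{S} is the equation of
wave maps. The conditions of Theorem 3 hold if and only if the 2-form
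$[\zeta_\alpha,\zeta_\beta]\,dU^\alpha\wedge dU^\beta$ is closed.}

{\bf Proof.} Here $\mu=0$ and $S_{\alpha\beta}=-[\zeta_\alpha,\zeta_\beta]$.
The tensor (\ref{Om}) is skew-symmetric exactly when $\Lie_\eta g=0$, and
then it equals $[\zeta_\alpha,\zeta_\beta]$. $\square$

\section{Left-invariant WZNW-like systems}

Let $H$ be a Lie group whose Lie algebra $\h$ has a simple complexification
$\g$, and let $(\cdot,\cdot)$ be a non-zero multiple of the Killing form.
Put $u=h^{-1}h_x$ and $v=h^{-1}h_y$, so that $u_y-v_x=[u,v]$. Let
$a^0$ be a local 2-form whose differential is
$(\theta_\alpha,[\theta_\beta,\theta_\gamma])$. The third cohomology of $\h$
is one-dimensional. Hence any system (\ref{S}) on $H$ with left-invariant
$g$ and $\Psi$ has a Lagrangian
\begin{equation}\label{LE}
L=(u,Ev)+k\,a^0_{\alpha\beta}U^\alpha_xU^\beta_y,\qquad\det(E+E^T)\neq0,
\end{equation}
where $E$ is a linear operator in $\h$. Variation of $h$ gives
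\begin{equation}\label{EL}
Ev_x+[u,Ev]+E^Tu_y+[v,E^Tu]-k[u,v]=0 .
\end{equation}
Equivalently, $u_y=\Gamma(u,v)$, where
$$
\Gamma(u,v)=(E+E^T)^{-1}\left((E+k)[u,v]+[E^Tu,v]-[u,Ev]\right).
$$
Put $K_+=k+E^T$ and $K_-=k-E$.

\begin{theorem}
The system \eqref{EL} has a Lax representation
$A(\lambda)u\,dx+B(\lambda)v\,dy$, with linear operators
$A=1+\lambda K_++O(\lambda^2)$ and $B=1+\lambda K_-+O(\lambda^2)$ in $\g$,
if and only if there are linear operators $X_\pm$ such that
\begin{equation}\label{lin}
[X_+u,v]+[u,X_-v]-X_-[u,v]-(X_+-X_-)\Gamma(u,v)+[K_+u,K_-v]=0
\end{equation}
for all $u,v\in\g$. In this case the parameter is non-removable. Otherwise
the left translations have no L\"uscher--Pohlmeyer conservation law.
\end{theorem}

{\bf Proof.} For the algebra of left translations, the covariant forms
(\ref{Th}) are the forms $\Ad_h(P_+u\,dx+P_-v\,dy)$ with constant operators
$P_\pm$. On solutions the differential of such a form is $\Ad_h$ applied to
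$$
\left([P_+u,v]+[u,P_-v]-P_-[u,v]-(P_+-P_-)\Gamma(u,v)\right)dx\wedge dy .
$$
It vanishes for $P_\pm=K_\pm$, and
$J'=\Ad_h(K_+u\,dx+K_-v\,dy)$ is, up to sign, a covariant Noether current.
By Lemma 2, equation (\ref{LP}) is solvable if and only if (\ref{lin}) is.

By (\ref{hom}), $J'=\pm J+d\varphi$ with a covariant function $\varphi$.
Take the covariant family of Theorem 3, change the sign of $\lambda$ if
necessary, and apply the gauge transformation $\exp(\lambda\varphi)$. The
result is a covariant family $\lambda J'+O(\lambda^2)$. The gauge
transformation by $h$ turns it into $Au\,dx+Bv\,dy$. Left translations are
transitive, so this is a Lax representation. Conversely, the coefficients
of $\lambda^2$ in $A$ and $B$ satisfy (\ref{lin}). $\square$

\vspace*{3mm}
\noindent{\bf Example 2.} For $E=1$ we have $\Gamma=\frac12(1+k)[u,v]$, and
$X_\pm=1-k^2$ solves (\ref{lin}). This gives the Lax representability of the
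systems of \cite{BP}, for all $k$.

\vspace*{3mm}
\noindent{\bf Example 3.} (All left-invariant systems on $SU(2)$.)

Left-invariant 2-forms on $SU(2)$ are closed, so we may assume that
$E={\rm diag}(E_1,E_2,E_3)$ in an orthonormal basis with $[e_1,e_2]=e_3$ and
its cyclic permutations. {\it The system \eqref{lin} is solvable if and only
if}
\begin{equation}\label{su2}
k(E_1-E_2)(E_2-E_3)(E_3-E_1)=0 .
\end{equation}
Indeed, averaging over the four diagonal automorphisms makes $X_\pm$
diagonal, say $X_\pm={\rm diag}(m_i\pm E_iw_i)$. Let $(i,j,l)$ be a
permutation of $(1,2,3)$ and take $u=e_i$, $v=e_j$; no summation is meant
in this example. The parts of (\ref{lin}) symmetric and skew-symmetric in
$i,j$ are
$$
m_i+m_j-m_l=kw_l+E_iE_j-k^2,\qquad
E_iw_i-E_jw_j=(E_i-E_j)(w_l-k).
$$
The first group determines the $m_i$. The second one is solved by $w_i=0$
if $k=0$, and by $w_1=w_2=0$, $w_3=k(E_1-E_3)/E_3$ if $E_1=E_2$.

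Suppose that the $E_i$ are distinct. The cyclic sum of the second group is
$\sum(E_i-E_j)w_l=0$, which gives $w_i=c_0+c_1E_i$ with constants
$c_0,c_1$. Then $c_1(E_i+E_j-E_l)=-k$ for each of the three values of $l$,
so $c_1=0$ and $k=0$.

The two branches of (\ref{su2}) are Cherednik's elliptic system \cite{Cher}
and the squashed WZNW system of \cite{KOY}. Thus a Wess--Zumino term always
destroys the L\"uscher--Pohlmeyer conservation law of the fully anisotropic
system.

\section{Systems associated with the group $H\times\dots\times H$}

Let $h_1,\dots,h_N$, $N\geq2$, take values in the group $H$ of Section 4,
and let $u_r=h_r^{-1}\partial_xh_r$, $v_r=h_r^{-1}\partial_yh_r$. In this
section all sums are written explicitly. Consider the Lagrangian
\begin{equation}\label{LN}
L=\sum_{r,s=1}^N\rho_{rs}(u_r,v_s)+\sum_{r=1}^Nk_rL^0(h_r),
\qquad\det(\rho+\rho^T)\neq0,
\end{equation}
where $L^0=a^0_{\alpha\beta}U^\alpha_xU^\beta_y$ and $\rho_{rs},k_r$ are
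constants. Its equations are invariant under the left translations of each
$h_r$ and under the simultaneous right translation. Border the matrix
$\rho$ by the entries
$$
\rho_{r0}=k_r-\sum_{s=1}^N\rho_{rs},\qquad
\rho_{0r}=-k_r-\sum_{s=1}^N\rho_{sr}.
$$
Put $u_0=v_0=0$ and $\F_{rs}=\partial_xv_s-\partial_yu_r+[u_r,v_s]$ for
$0\leq r,s\leq N$. Then $\F_{rr}=0$ identically. By (\ref{EL}), applied to
the product group, the Euler--Lagrange equations are
\begin{equation}\label{EN}
\E_r\equiv\sum_{s\neq r}(\rho_{rs}\F_{rs}-\rho_{sr}\F_{sr})=0,
\qquad r=1,\dots,N,
\end{equation}
where $s$ runs over $0,\dots,N$. The same formula defines
$\E_0=-\E_1-\dots-\E_N$.

\begin{lemma}
A constant combination $\sum_{r\neq s}c_{rs}\F_{rs}$ vanishes on all
solutions of \eqref{EN} if and only if $c_{rs}=(w_r-w_s)\rho_{rs}$ for some
constants $w_0,\dots,w_N$. It then equals $\sum_rw_r\E_r$.
\end{lemma}

{\bf Proof.} We have $\F_{r0}=-\partial_yu_r$ and
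$[u_r,v_s]=\F_{rs}-\F_{r0}-\F_{0s}$. So the $N^2+N$ expressions $\F_{rs}$,
$r\neq s$, form a basis of the space spanned by $\partial_yu_r$ and
$[u_r,v_s]$. The coefficient of $\partial_yu_s$ in $\E_r$ is
$\rho_{rs}+\rho_{sr}$ for $r,s\geq1$. Hence we can subtract a unique sum
$$
\sum_rw_r\E_r=\sum_{r\neq s}(w_r-w_s)\rho_{rs}\F_{rs},\qquad w_0=0,
$$
so that only the terms $[u_r,v_s]$ remain. The values of $u_r,v_s$ at a
point of a solution are arbitrary. So the remainder vanishes on all
solutions only if it is zero. $\square$

\vspace*{3mm}
The standard form of a Lax representation for (\ref{LN}) is
\begin{equation}\label{st}
\Theta=\sum_{r=1}^NA_r(\lambda)u_r\,dx+\sum_{r=1}^NB_r(\lambda)v_r\,dy,
\end{equation}
where $A_r,B_r$ are scalar functions analytic in a connected domain.

\begin{theorem}
1) The system \eqref{EN} has a Lax representation \eqref{st} if and only if
the off-diagonal entries of the bordered matrix have the Cauchy form
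\begin{equation}\label{Cauchy}
\rho_{rs}=\frac{b_rc_s}{z_r-z_s},\qquad 0\leq r,s\leq N,\quad r\neq s,
\end{equation}
with complex constants $b_r,c_r$ and distinct $z_r$. The parameter can then
be chosen non-removable.

2) The conditions of Theorem 3 hold for the right translations if and only
if there are constants $w_1,\dots,w_N$ such that
\begin{equation}\label{LPN}
\rho_{rs}(w_s-w_r)=\rho_{r0}\rho_{0s},\qquad 1\leq r,s\leq N,\quad r\neq s .
\end{equation}
If all $\rho_{r0}$ and $\rho_{0r}$ are non-zero, this is equivalent to
\eqref{Cauchy}.
\end{theorem}

{\bf Proof.} 1) Put $A_0=1-\sum_{r\geq1}A_r$ and $B_0=1-\sum_{r\geq1}B_r$.
The curvature of (\ref{st}) is $\sum_{r\neq s}A_rB_s\F_{rs}$. By Lemma 3 it
vanishes on solutions if and only if
\begin{equation}\label{AB}
A_rB_s=(w_r-w_s)\rho_{rs},\qquad r\neq s,
\end{equation}
and then it equals $\sum_rw_r\E_r$. With $w_0=0$, the $w_r$ are linear
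functions of the differences $A_s-B_s$, so they are analytic in $\lambda$.

Suppose that $w_r\equiv w_s$ for some $r\neq s$. Then all the zero-curvature
equations follow from $N-1$ real constant combinations of the $\E_r$, and
they are not equivalent to (\ref{EN}). So for a Lax representation there is
a value of $\lambda$ at which the $w_r$ are distinct. At this value
(\ref{AB}) is (\ref{Cauchy}).

Conversely, assume (\ref{Cauchy}) and put
$b(\lambda)=\sum_rb_r/(\lambda-z_r)$, $c(\lambda)=\sum_rc_r/(\lambda-z_r)$.
Neither function is zero identically, since otherwise every $\E_r$ would
be. The functions
$$
A_r=\frac{b_r}{(\lambda-z_r)b(\lambda)},\quad
B_r=\frac{c_r}{(\lambda-z_r)c(\lambda)},\quad
w_r=\frac{1}{(\lambda-z_r)b(\lambda)c(\lambda)}
$$
satisfy (\ref{AB}) and $\sum_rA_r=\sum_rB_r=1$. The $w_r$ are linearly
independent, so the zero-curvature equations imply (\ref{EN}). The ratio
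$(w_1-w_0)/(w_2-w_0)$ is not constant, so some $A_r-B_r$ is not constant.
By Lemma 1 the parameter is non-removable.

2) The current of the right translations is
$J=-\sum_r\rho_{r0}u_r\,dx+\sum_s\rho_{0s}v_s\,dy$, since
$dJ=\E_0\,dx\wedge dy$. Apply Lemma 2 with $\mathfrak{s}$ the algebra of all
left translations. By Schur's lemma, a covariant $\mathfrak{s}$-invariant
$X$ has the form (\ref{st}) with constant scalar coefficients. Expand
$dX+J\wedge J$ in the basis $\F_{rs}$. For $r,s\geq1$ the coefficient of
$\F_{rs}$ is $-\rho_{r0}\rho_{0s}$, while the coefficients of $\F_{r0}$ and
$\F_{0s}$ can be given any values by the choice of $X$. Lemma 3 now yields
(\ref{LPN}).

If (\ref{Cauchy}) holds, then $w_r=-b_0c_0/(z_r-z_0)$ solves (\ref{LPN}).
Conversely, let (\ref{LPN}) hold with all $\rho_{r0},\rho_{0r}$ non-zero.
Then the $w_r$ are distinct, and after a common shift they are non-zero.
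Formula (\ref{Cauchy}) holds with $z_0=0$, $b_0=-1$, $c_0=1$ and
$z_r=1/w_r$, $b_r=\rho_{r0}z_r$, $c_r=\rho_{0r}z_r$. $\square$

\vspace*{3mm}
\noindent{\bf Remark 3.} For non-zero $b_r,c_r$ the couplings
(\ref{Cauchy}) and their Lax representation are those of \cite{DLMV}, where
$z_0$ is placed at infinity. What is new in Theorem 5 is the necessity. For
$N=2$ formula (\ref{Cauchy}) implies
$\rho_{01}\rho_{12}\rho_{20}+\rho_{10}\rho_{21}\rho_{02}=0$. Up to the sign
convention for $k_r$, this is the cubic condition of \cite{LT}.

\vspace*{3mm}
\noindent{\bf Remark 4.} Theorems 3 and 4 concern the families which pass
through a trivial connection in the direction of the Noether current, and
Theorem 5 concerns these and the families (\ref{st}). Whether a system which
fails these criteria can have a Lax representation of some other kind is
not decided here.

\begin{thebibliography}{99}

\bibitem{BP} A.V. Balandin, O.N. Pakhareva, {\it Lax representation of
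WZNW-like systems}, arXiv preprint, September 2005.

\bibitem{HL} B. Hoare, S. Lacroix, {\it Yang--Baxter deformations of the
principal chiral model plus Wess--Zumino term}, arXiv:2009.00341.

\bibitem{Cher} I.V. Cherednik, {\it Relativistically invariant
quasiclassical limits of integrable two-dimensional quantum models}, Theor.
Math. Phys. {\bf 47} (1981), 422.

\bibitem{LW} S. Lacroix, A. Wallberg, {\it An elliptic integrable
deformation of the principal chiral model}, arXiv:2311.09301.

\bibitem{DLMV} F. Delduc, S. Lacroix, M. Magro, B. Vicedo, {\it Integrable
coupled sigma-models}, arXiv:1811.12316; {\it Assembling integrable
sigma-models as affine Gaudin models}, arXiv:1903.00368.

\bibitem{CY} K. Costello, M. Yamazaki, {\it Gauge theory and integrability,
III}, arXiv:1908.02289.

\bibitem{Soch} N. Sochen, {\it Integrable generalized principal chiral
models}, Phys. Lett. B {\bf 391} (1997), 374.

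\bibitem{Moh} N. Mohammedi, {\it On the geometry of classically integrable
two-dimensional non-linear sigma models}, arXiv:0806.0550.

\bibitem{Mar} M. Marvan, {\it On the spectral parameter problem},
arXiv:0804.2031.

\bibitem{BIZZ} E. Br\'ezin, C. Itzykson, J. Zinn-Justin, J.-B. Zuber, {\it
Remarks about the existence of non-local charges in two-dimensional
models}, Phys. Lett. B {\bf 82} (1979), 442.

\bibitem{KOY} I. Kawaguchi, D. Orlando, K. Yoshida, {\it Yangian symmetry
in deformed WZNW models on squashed spheres}, arXiv:1104.0738.

\bibitem{BFGT} D. Bielli, C. Ferko, M. Galli, G. Tartaglino-Mazzucchelli,
{\it The classical Yangian symmetry of auxiliary field sigma models},
arXiv:2605.18213.

\bibitem{LP} M. L\"uscher, K. Pohlmeyer, {\it Scattering of massless lumps
and non-local charges in the two-dimensional classical non-linear
$\sigma$-model}, Nucl. Phys. B {\bf 137} (1978), 46.

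\bibitem{MacKay} N.J. MacKay, {\it On the classical origins of Yangian
symmetry in integrable field theory}, Phys. Lett. B {\bf 281} (1992), 90.

\bibitem{AS} A. Alekseev, T. Strobl, {\it Current algebras and differential
geometry}, JHEP {\bf 03} (2005), 035.

\bibitem{LT} N. Levine, A.A. Tseytlin, {\it Integrability vs. RG flow in
$G\times G$ and $G\times G/H$ sigma models}, arXiv:2103.10513.

\end{thebibliography}

\end{document}
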